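# Escape barriers and escape times in periodically driven oscillator arrays of any size

Claude

*Autonomous unpublished manuscript*

## Abstract

Arrays of periodically driven nonlinear oscillators have many stable vibrational modes, and weak noise causes rare escapes from them. Cilenti, Cameron, and Balachandran computed the escape barriers for up to five Duffing oscillators. They suggested that small rings predict large ones, and they left the exit time estimate unproved. Both statements are proved here for bistable oscillators on any graph of bounded degree, below a coupling threshold that does not depend on the graph. Every most probable escape path moves one oscillator to its saddle cycle and is exponentially localized. On a ring of $N$ oscillators with coupling $\nu$, the barrier for switching off a localized mode differs from its infinite-chain value by at most $C(|\nu|/\nu_1)^N$. The mean exit time is logarithmically equivalent to $(\sum_i e^{-U_i/\varepsilon})^{-1}$, where $U_i$ is the barrier of site $i$. This holds uniformly in the array, even for sizes exponentially large in the inverse noise intensity $1/\varepsilon$. The escape paths need not be unique or nondegenerate.

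> A ring of blades can hold a large vibration on one blade for a long time before noise removes it. For weak coupling, the barrier that sets this time is determined by the nearby blades, up to an exponentially small error. A few oscillators therefore suffice to estimate the lifetime in a very large array.

## 1. Introduction

Bladed rotors, resonator arrays, and energy harvesters are commonly described by the equations

$$\ddot x_k+\delta\dot x_k+\alpha x_k+\beta x_k^3+\nu(Dx)_k=f(t)+\sqrt\varepsilon\,\dot W_k,\qquad (Dx)_k=\sum_{j\sim k}(x_k-x_j).\tag{1}$$

Here $\alpha,\beta,\delta>0$, the force $f$ is continuous with period $T$, and the $W_k$ are independent standard Brownian motions. The sites $k$ are the vertices of a graph $G$ with degrees at most $\Delta$, and $N$ is their number. In the hysteresis region, each oscillator can vibrate at low ($\mathsf L$) or high ($\mathsf H$) amplitude. The mode $\mathsf{LHL\ldots L}$ is called the localized mode.

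Cilenti, Cameron, and Balachandran [1] computed most probable escape paths (MPEPs) and quasipotential barriers for one oscillator, a pair, and rings of three and five. They observed that an MPEP switches one oscillator and ends on a saddle cycle. They also observed that the two rings have nearly equal barriers, and inferred that larger rings do too. Their interpretation of the barrier as the exponent of the mean escape time rests on a conjecture going back to Dykman and Krivoglaz [2], for which they knew no proof.

## 2. Objectives and Structure

This paper has two objectives, both for weak coupling.

1. Determine the MPEPs and barriers of arrays of every size, with error bounds independent of the array (Theorem 1).
2. Prove the exit time law, uniformly in the array (Theorem 2).

The proofs have three building blocks.

1. Each oscillator feels its neighbors as a small bounded force. This confines every nearly optimal escape to one site.
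2. With the path of that site held fixed, the optimization over the other sites is convex and analytic in the couplings. A linked-cluster argument then compares different arrays.
3. An exit requires an unlikely noise history in a bounded region of space and time. Only finite-dimensional Gaussian estimates are then needed.

Section 3 reviews related work, Section 4 states the theorems, and Section 5 proves them. Section 6 verifies the bistability hypothesis near resonance. Sections 7 and 8 treat pairs and rings, and Section 9 discusses limitations.

## 3. Related work

### 3.1 Relatively large noise

Simulations of circular Duffing arrays indicate that escape from a localized mode changes little as the array grows [3]. Reduced models have also been used to study escape in networks of overdamped bistable units [4]. These studies do not give error bounds in the weak noise limit.

### 3.2 Weak noise limit

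The closest work is [1], which extends the action plot method [5] to several oscillators. Quasipotentials of small nongradient networks are computed in [6].

The linear response of a barrier to an extra force is the logarithmic susceptibility of Smelyanskiy, Dykman, Rabitz, and Vugmeister [7]. Dykman, Bruder, Lörch, and Zhang [8] used it to describe weakly coupled parametric oscillators by single spin flips, and this was tested experimentally in [9]. The form of Theorem 1(d) comes from that work. What is added there is a proof that is uniform in the array. First-order results for weak periodic forcing appear in [10, 11]; the latter assumes a transverse optimal path. The forcing in (1) is not treated as a perturbation here.

For overdamped gradient chains, Berglund, Fernandez, and Gentz [12] obtained the single-flip picture at weak coupling. Barret, Bovier, and Méléard [13] obtained transition times uniformly in $N$ at strong coupling. Both rely on a potential, whose differences give the barriers. No such formula is available for (1).

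Continuation of attractors uniformly in the network is due to MacKay and Sepulchre [14], and localization of the response is studied in [15]. Lemma 1 follows their approach. The linked-cluster idea is borrowed from statistical mechanics. The classical exit theorem [16] concerns a fixed system with nondegenerate noise. I know of no earlier version of Theorem 1(c) or of the uniform law in Theorem 2.

## 4. Background

### 4.1 Large deviations theory

Let $W$ be a Brownian motion of fixed dimension on a fixed interval, and let $r,\eta,s_0>0$. For small $\varepsilon$, uniformly in $0<s\le s_0$,

$$\mathbb P\Big(\big\|\sqrt\varepsilon W-\textstyle\int u\big\|_\infty>r\ \text{ for all }u\text{ with }\tfrac12\|u\|_{L^2}^2\le s\Big)\le e^{-(s-\eta)/\varepsilon}.\tag{2}$$

This is [16, Chapter 3, Theorem 2.2]. The Cameron–Martin formula and Jensen's inequality give, for every $u\in L^2$,

$$\mathbb P\big(\|\sqrt\varepsilon W-\textstyle\int u\|_\infty\le r\big)\ge e^{-\|u\|_{L^2}^2/(2\varepsilon)}\,\mathbb P\big(\|\sqrt\varepsilon W\|_\infty\le r\big).\tag{3}$$

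### 4.2 Definitions for periodically driven arrays

Write $E(x)=\ddot x+\delta\dot x+\alpha x+\beta x^3-f$. The only hypothesis concerns a single oscillator.

**Hypothesis B.** The equation $E(x)=0$ has three hyperbolic $T$-periodic solutions: two sinks $p_{\mathsf L},p_{\mathsf H}$ and a saddle $p_{\mathsf S}$. Every solution tends to one of them as $t\to+\infty$, and $p_{\mathsf S}$ has no homoclinic orbit.

The graph $G$ may be finite or countable. A *path* is a family $x_k\in H^2_{\rm loc}(\mathbb R)$ for which $q_k=(x_k,\dot x_k)$ is bounded uniformly in $k$ and $t$. Its *control* and *action* are

$$u=E(x)+\nu Dx,\qquad I(x)=\tfrac12\sum_k\int u_k^2\,dt.$$

A path with $u=0$ is called *unforced*.

Lemma 1 assigns a periodic solution $A_\xi$ to each word $\xi\in\{\mathsf L,\mathsf H,\mathsf S\}^G$. For $\sigma\in\{\mathsf L,\mathsf H\}^G$ it is an attractor. Let $\sigma^i$ be $\sigma$ with the letter at site $i$ replaced by $\mathsf S$. A path is *admissible at $i$* if

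$$x-A_\sigma\in H^2((-\infty,0);\ell^2),\qquad x-A_{\sigma^i}\in H^2((0,\infty);\ell^2).$$

The *site barrier* $U_i=U_i(G,\sigma)$ is the infimum of $I$ over these paths. For a single oscillator it is denoted by $U^0_{\mathsf L}$ or $U^0_{\mathsf H}$.

For finite $G$, let $B_\sigma$ be the basin of $A_\sigma$ in the space of pairs $(q,t)$. The *quasipotential barrier* $U(\sigma)$ is the infimum of $I$ over paths that equal $A_\sigma$ up to some time and later meet $\partial B_\sigma$. An *MPEP* is a path of action $U(\sigma)$ that tends to $A_\sigma$ as $t\to-\infty$ but not as $t\to+\infty$.

A *cluster at $i$* is a connected subgraph containing $i$, rooted at $i$ and labelled by $\sigma$. Two triples $(G,\sigma,i)$ and $(G',\sigma',i')$ *agree to order $n$* if their clusters with fewer than $n$ edges can be matched bijectively into isomorphic pairs.

### 4.3 Main results

**Theorem 1.** *Assume Hypothesis B. There are $\nu_1,C>0$, depending only on $\alpha,\beta,\delta,f,\Delta$, such that the following hold for $|\nu|\le\nu_1/2$ and all $G,\sigma,i$.*

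*(a) The infimum $U_i$ is attained, and every minimizer satisfies*
$$\|u_k\|_{L^2}+\sup_t|x_k-A_{\sigma,k}|\le C(|\nu|/\nu_1)^{\operatorname{dist}(i,k)}.$$

*(b) If $G$ is finite, then $U(\sigma)=\min_iU_i$. The MPEPs are exactly the minimizers at the sites attaining this minimum.*

*(c) If $(G,\sigma,i)$ and $(G',\sigma',i')$ agree to order $n$, then*
$$|U_i(G,\sigma)-U_{i'}(G',\sigma')|\le C(|\nu|/\nu_1)^n.$$

*(d) As $\nu\to0$, uniformly in $G,\sigma,i$,*
$$U_i=U^0_{\sigma_i}+\min_{x^*}\ \nu\sum_{j\sim i}\int E(x^*)\,(x^*-p_{\sigma_j})\,dt+o(\nu),$$
*where $x^*$ ranges over the single-oscillator minimizers for $U^0_{\sigma_i}$.*

**Theorem 2.** *Assume Hypothesis B and fix $|\nu|\le\nu_1/2$. Start (1) on $A_\sigma$ at time zero, let $\tau$ be its exit time from $B_\sigma$, and put*
$$\Lambda=\sum_i e^{-U_i/\varepsilon}.$$
*For all $c,\eta>0$, as $\varepsilon\to0$,*
$$\varepsilon\log(\Lambda\,\mathbb E\tau)\to0,\qquad \mathbb P\big(e^{-\eta/\varepsilon}\le\Lambda\tau\le e^{\eta/\varepsilon}\big)\to1,$$
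*uniformly over all finite $G$ and all $\sigma$ with $\Lambda\le e^{-c/\varepsilon}$. In particular, $\varepsilon\log\mathbb E\tau\to U(\sigma)$ for each fixed array.*

## 5. Methodology

Constants $C$ never depend on $G$, $\sigma$, or $i$. The threshold $\nu_1$ is decreased finitely many times; Appendix A gives the order of the choices. Put $M=1+\max(U^0_{\mathsf L},U^0_{\mathsf H})$.

### 5.1 Energy bounds and periodic orbits

Let
$$h(x,v)=\tfrac12\big(v+\tfrac\delta2x\big)^2+\big(\tfrac\alpha2+\tfrac{\delta^2}8\big)x^2+\tfrac\beta4x^4.$$
Along a solution of $E(x)=g$, with $v=\dot x$,

$$\dot h=-\tfrac\delta2(v^2+\alpha x^2+\beta x^4)+\big(v+\tfrac\delta2x\big)(f+g).\tag{4}$$

Since $(v+\delta x/2)^2\le2h$, there is $\lambda>0$ such that $h_k=h(q_k)$ satisfies

$$\dot h_k\le-\lambda h_k+C(1+u_k^2)+C\nu^2\Big(h_k+\sum_{j\sim k}h_j\Big).\tag{5}$$

For the noisy system on a finite graph, put $\gamma=\lambda/4$ and $\Phi=\sum_ke^{\gamma h_k/\varepsilon}$. In the generator $\mathcal A$, the Itô term adds at most $\varepsilon/2+\gamma h_k$ to the right side of (5). For small $\nu$, the coupling terms are absorbed using $e^{\gamma s/\varepsilon}t\le e^{\gamma s/\varepsilon}s+e^{\gamma t/\varepsilon}t$ for $s,t\ge0$. Thus, for $\varepsilon\le1$,

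$$\mathcal A\Phi\le\frac\gamma\varepsilon\sum_ke^{\gamma h_k/\varepsilon}\Big(C-\frac\lambda2h_k\Big)\le-\Phi+Ne^{C_0/\varepsilon}.$$

Enlarge $C_0$ so that $\gamma h\le C_0$ within distance $1$ of the three periodic orbits. Put $\Psi=\Phi e^{-C_0/\varepsilon}/N$, and let $\hat\tau$ be the first time at which $\max_k\gamma h_k\ge C_0+M$. Dynkin's formula gives global existence and

$$\mathbb E\Psi(t)\le e^{-t}\Psi(0)+1,\qquad \mathbb P(\hat\tau\le t)\le(\Psi(0)+t)Ne^{-M/\varepsilon}.\tag{6}$$

Integrating (5) and taking the supremum over $k$ shows that solutions with square-integrable control are bounded in forward time. It also gives $R$ such that $|q_k|\le R$ in two cases:

- along every path of action at most $M$;
- along every unforced forward solution starting with $\sup_k\gamma h_k\le C_0+M$.

Next let $\mathcal L_a=\partial_t^2+\delta\partial_t+\alpha+3\beta p_a^2$. By hyperbolicity it has a Green's function $\mathcal G_a$ with
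$$|\mathcal G_a(t,s)|+|\partial_t\mathcal G_a(t,s)|\le K(t-s),\qquad K(t)=Ce^{-|t|/C}.$$
This function represents all bounded solutions of the inhomogeneous equation, and it vanishes for $s>t$ when $a$ is a sink [17]. Put $K_0=\int K$.

Let $d_a(t)$ denote the phase-plane distance of an oscillator from $(p_a(t),\dot p_a(t))$. The *tube of $a$* is $\{d_a\le\rho_0\}$. Choose $\rho_0<1$ so small that:

- the three tubes are disjoint;
- $\beta|x^2+xx'+x'^2-3p_a^2|\le1/(4K_0)$ for complex $x,x'$ within $\rho_0$ of $p_a$;
- an unforced solution that stays in the tube of $a$ for all past times tends to $p_a$ as $t\to-\infty$, and equals $p_a$ if $a$ is a sink.

The last property follows from the stable manifold theorem.

Allow each edge its own complex coupling $\nu_{jk}$, with $\bar\nu=\sup|\nu_{jk}|<\nu_1$. Suppose the positions of two paths stay within $\rho_0$ of $(p_{\xi_k})$. Subtracting their equations shows that $Y_k=|x_k-x_k'|+|\dot x_k-\dot x_k'|$ obeys

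$$Y\le K*|u-u'|+\mathcal TY,\qquad(\mathcal TY)_k=K*\Big(\frac{Y_k}{4K_0}+\bar\nu\sum_{j\sim k}(Y_k+Y_j)\Big).\tag{7}$$

If $8\Delta K_0\nu_1\le1$, the positive operator $\mathcal T$ has norm at most $1/2$ on both $L^\infty(\ell^\infty)$ and $L^2(\ell^2)$. Since $Y$ is bounded, iteration gives $Y\le\sum_{n\ge0}\mathcal T^n(K*|u-u'|)$.

**Lemma 1.** *For each $\xi$ there is a unique unforced path $A_\xi$ with $|A_{\xi,k}-p_{\xi_k}|\le\rho_0$. It is $T$-periodic and holomorphic in the couplings, and*
$$\|A_{\xi,k}-p_{\xi_k}\|_{C^2}\le C\bar\nu,\qquad\sum_{k\ne i}\|A_{\sigma^i,k}-A_{\sigma,k}\|_{C^2}^2\le C\bar\nu^2.$$
*For real coupling, a path of finite action that lies in the tubes of $\xi$ for all large $t$ tends to $A_\xi$. A path that is unforced and lies in the tubes of $\sigma$ for $t\le t_0$ equals $A_\sigma$ there.*

*Proof.* Write $x=p+y$ and invert the operators $\mathcal L_{\xi_k}$. The resulting map is a holomorphic $1/2$-contraction on periodic $y$ with $\sup|y_k|\le\rho_0$, and it moves $0$ by $O(\bar\nu)$. This gives existence, holomorphy, and the first bound. Uniqueness follows from (7).

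For $A_{\sigma^i}-A_\sigma$, inequality (7) holds at each $k\ne i$. It gives $\sup_tY_k\le2K_0\Delta\bar\nu\max_{j\sim k}\sup_tY_j$, and hence $\sup_tY_k\le C(2K_0\Delta\bar\nu)^{\operatorname{dist}(i,k)}$. At most $\Delta^r$ sites lie at distance $r$, so the second bound follows. Second derivatives are estimated from the equation.

On a forward half-line, a cutoff adds a bounded source with compact time support to (7). Therefore $\limsup_t\sup_kY_k$ is at most half of itself, and so vanishes. On a backward half-line with only sinks, (7) holds without a cutoff because the Green's functions are causal. ∎

### 5.2 One oscillator under small forces

A *$\kappa$-path* on an interval is a continuous curve $q=(x,v)$ with $|q|\le R$ and

$$\dot x=v,\qquad\tfrac d{dt}(v-\tilde w)=f-\delta v-\alpha x-\beta x^3+u+w,\qquad|w|,|\tilde w|\le\kappa.\tag{8}$$

Its *cost* is $\frac12\int u^2$. The term $w$ will be the coupling force, and $\tilde w$ the difference between the noise and the integrated control.

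**Lemma 2.** *For every sufficiently small $\theta>0$ there are $\rho\in(0,\rho_0)$, $\ell\in T\mathbb N$, and $\kappa>0$ such that $\kappa$-paths have the following properties. Here $a$ denotes either sink.*

*(a) If $d_a(t_0)\le\rho$ and the cost after $t_0$ is at most $\theta$, the path stays in the tube of $a$.*

*(b) If $d_{\mathsf S}(t_0)\le\rho$ and the cost on $[t_0,\infty)$ is at most $\theta$, the path either stays in the tube of $\mathsf S$ or eventually stays in the tube of a sink.*

*(c) On an interval of length $\ell$ with cost at most $M$, one of the three distances is less than $\rho$ at some time in $T\mathbb Z$. If $u=0$ and $d_{\mathsf S}\ge\rho$ at all such times, then $d_{\mathsf L}<\rho$ or $d_{\mathsf H}<\rho$ at the right endpoint.*

*(d) Going from $d_a\le\rho$ to $d_b\le\rho$, for any label $b\ne a$, costs at least $U^0_a-\theta/2$.*

*(e) There is a control $u^a$, supported in $[0,T]$ and of cost at most $\theta$, such that every $\kappa$-path on $[0,\ell]$ with this control and $d_{\mathsf S}(0)\le\rho$ reaches $d_a<\rho$.*

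*Proof.* Two facts are used repeatedly. First, $\kappa_n$-paths with $\kappa_n\to0$ and bounded costs have a locally uniformly convergent subsequence. The limit solves $E(x)=u$, with cost at most the lower limit of the costs. Second, a state at distance $d\le1$ from a periodic orbit can be joined to that orbit, in either direction, in one period at cost $O(d^2)$. To do so, add a cubic polynomial to the orbit.

(a), (b). Take paths whose initial distance from an orbit, cost, and $\kappa$ all tend to zero, but which reach the edge of its tube. Shift the first such time into $[0,T)$. By uniqueness for the differential equation, the initial times tend to $-\infty$. The limit is an unforced solution that lies in the tube for all past times and differs from the orbit. For a sink this is impossible, which proves (a). For the saddle, Hypothesis B makes the limit converge to a sink. The approximating paths are then trapped by (a), which proves (b). Both statements persist when the constants are decreased.

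(c). Fix $\rho$. Suppose the first statement fails with $\ell\to\infty$ and $\kappa\to0$. There are arbitrarily long subintervals with cost tending to zero. Their limit is an unforced solution converging to none of the three orbits, a contradiction. If the second statement fails, the limit taken from the left endpoints converges to a sink. Part (a), applied with tube radius $\rho/2$, gives a contradiction.

(d). Restrict the path to a crossing on which all three distances are at least $\rho$. If its cost is less than $U_a^0-\theta/2$, its duration is less than $\ell$ by (c). Let $\kappa\to0$ and join the limit to $p_a$ and $p_b$. The total cost is at most $U^0_a-\theta/2+C\rho^2$. If $b$ is a sink, this path passes through a point in neither open basin. Switching off the control there gives a path converging exponentially to $p_{\mathsf S}$. In either case we obtain an admissible path, which is a contradiction if $C\rho^2<\theta/2$.

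(e). The boundary of the basin of $a$ is nonempty, closed, and invariant. Its points converge to $p_{\mathsf S}$, so it contains $p_{\mathsf S}$. A control of cost at most $\theta$ therefore steers $p_{\mathsf S}$ into that basin. For small $\rho$ it does the same for the closed $\rho$-disc. Compactness of the disc gives $\ell$ and then $\kappa$. ∎

Part (a) shows that $U^0_a>0$. Fix $\theta<\frac12\min(1,U^0_{\mathsf L},U^0_{\mathsf H})$, subject to one further condition in Lemma 4. Require $2\Delta R\nu_1\le\kappa$, so that every component of a path bounded by $R$ is a $\kappa$-path. Require also that every component of every $A_\xi$ be within $\rho/2$ of its uncoupled orbit. Lemmas 1 and 2(a) then show that $A_\sigma$ is an attractor with an open basin.

By (a)–(c), a $\kappa$-path of finite cost on a half-line eventually stays in one tube. Call the label of that tube its *outcome*. If the control vanishes after a fixed time, a sink outcome is stable under small changes of the control. Indeed, it is certified by the strict inequality $d_a<\rho$ at a single later time.

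### 5.3 Escape paths

Let $\chi$ increase smoothly from $0$ for $t\le0$ to $1$ for $t\ge T$, and put
$$X=(1-\chi)A_\sigma+\chi A_{\sigma^i}.$$
The control $u^X$ of $X$ is supported in $[0,T]$ and satisfies $|u^X_k|\le C\|A_{\sigma^i,k}-A_{\sigma,k}\|_{C^1}$. By Lemma 1, its part outside site $i$ has $L^2(\ell^2)$ norm $O(\bar\nu)$.

The admissible paths are $X+(y,z)$, with $y\in H^2(\mathbb R)$ at site $i$ and $z\in H^2(\mathbb R;\ell^2)$ at the other sites. Testing with $z=0$ and a fixed nearly optimal $y$, and using Lemma 2(d), gives

$$U^0_{\sigma_i}-\theta/2\le U_i\le U^0_{\sigma_i}+\theta/4.\tag{9}$$

Write $\mathcal L=\operatorname{diag}(\mathcal L_{\sigma_k})_{k\ne i}$.

**Lemma 3.** *Let $I(x)\le M$. Suppose that every site $k\ne i$ always lies in the tube of $\sigma_k$. Suppose that site $i$ lies in the tube of $\sigma_i$ for $t\le0$ and in the tube of $\mathsf S$ for $t\ge t_1$, where $t_1\ge T$. Then $x$ is admissible, and*
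$$\|y\|_{H^2}\le C(t_1),\qquad\|\mathcal Lz\|_{L^2}\le C_*\|(u_k)_{k\ne i}\|_{L^2}+C(t_1)|\nu|.$$
*The constant $C_*$ depends only on the single oscillator.*

*Proof.* Compare $x$ with $X$. Inequality (7) holds at all sites $k\ne i$. At site $i$, split $y$ by cutoffs into parts supported in $t\le0$, in $[-1,t_1+1]$, and in $t\ge t_1$. Apply $\mathcal G_{\sigma_i}$ to the first part and $\mathcal G_{\mathsf S}$ to the last. The middle part and the cutoff errors are bounded and compactly supported. Thus (7) holds at $i$ with an extra term of $L^2$ norm at most $C(t_1)$.

Iteration gives $\|Y\|_{L^2(\ell^2)}\le C(t_1)$, and the equation bounds the second derivatives. For the last estimate, apply (7) on $G\setminus\{i\}$, treating $\nu y$ as a source at the neighbors of $i$. Then use the equation for $\mathcal Lz$. ∎

Put $M_0=C(\ell+T)$, with $C(\cdot)$ as in Lemma 3. Let $r_0$ be the constant of Section 5.4, which depends only on the single oscillator.

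**Lemma 4.** *Let $x$ be a path of finite action in which each site $k$ lies in the tube of $\sigma_k$ for all sufficiently negative $t$. Suppose that $d_{\sigma_i}\ge\rho$ at site $i$ for all large $t$. Then $I(x)\ge U_i$, with equality only if $x$ is admissible.*

*Every admissible path with $I(x)\le U^0_{\sigma_i}+\theta/2$ can be shifted by a multiple of $T$ so that $\|y\|_{H^2}\le M_0$ and $\|\mathcal Lz\|_{L^2}\le r_0$.*

*Proof.* By (9), we may assume $I(x)\le U^0_{\sigma_i}+\theta/2$. By Lemma 2(c), each site comes within $\rho$ of its own sink at arbitrarily negative times.

Let $t_0=\sup\{t:d_{\sigma_i}(t)<\rho\}$ at site $i$, and shift time so that $t_0\in[0,T)$. By Lemma 2(c), site $i$ comes within $\rho$ of another orbit by time $t_0+\ell$. By Lemma 2(d), this crossing uses at least $U^0_{\sigma_i}-\theta/2$ of the action. All remaining costs therefore sum to at most $\theta$. Lemma 2(a) keeps the other sites in their tubes for all time, and keeps site $i$ in its tube for $t\le t_0$.

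The outcome of site $i$ is not $\sigma_i$, by Lemma 2(c). There are two cases.

*The outcome is $\mathsf S$.* By Lemma 2(a),(b), site $i$ is in the saddle tube for $t\ge\ell+T$. Lemma 3 shows that $x$ is admissible, so $I(x)\ge U_i$. Every admissible path falls under this case. The stated bounds follow once $C_*\sqrt{2\theta}\le r_0/2$ and $\nu_1$ is small.

*The outcome is the opposite sink.* Let $x^s$ be obtained by switching off the control at time $s$. The other sites still stay in their tubes. Site $i$ has outcome $\sigma_i$ for some very negative $s$, and the opposite sink for some large $s$. Both conditions are open in $s$, so some $x^s$ has outcome $\mathsf S$. A shift of $x^s$ satisfies Lemma 3, so $x^s$ is admissible. Since $x^s\ne x$, we have $U_i\le I(x^s)<I(x)$. ∎

**Lemma 5.** *Let $b$ be the sink opposite to $\sigma_i$. For every $\eta>0$, some control with compact time support and action at most $U_i+\eta$ steers the array from $A_\sigma$ to a state with $d_b<\rho$ at site $i$.*

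*Proof.* Take $\eta<\theta/2$. Cut off the tails of $x-X$ for a nearly optimal admissible path, and shift time. This gives a path of action at most $U_i+\eta/2$ that equals $A_\sigma$ in the far past and $A_{\sigma^i}$ for $t\ge0$.

Add the control $su^b$ at site $i$, for $0\le s\le1$. As in Lemma 4, the other sites stay in their tubes. The outcome at site $i$ is $\mathsf S$ for $s=0$ and $b$ for $s=1$. Let $s^*$ be the largest $s$ whose outcome is not $b$. Since sink outcomes are open, its outcome is $\mathsf S$. By Lemma 3, the corresponding state tends to $A_{\sigma^i}$ in $\ell^2$.

By continuous dependence, paths with $s$ slightly larger than $s^*$ come arbitrarily close to $A_{\sigma^i}$ in $\ell^2$ at a late time. Their unforced continuations have outcome $b$. Follow the original path and join such a state by a cubic polynomial, at cost at most $\eta/2$. ∎

### 5.4 Optimization over the other oscillators

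Fix a real $y$ with $\|y\|_{H^2}\le M_0$. Allow complex $z$ and complex edge couplings $\boldsymbol\nu$, and extend the action using the bilinear pairing $\langle\cdot,\cdot\rangle$. The operator $\mathcal L:H^2\to L^2$ is invertible with a uniform bound, so we may use $\zeta=\mathcal Lz$ as the variable.

For $\|\zeta\|\le1$, Lemma 1 and the bound on $u^X$ show that the control of $X+(y,z)$ is, in $L^2$,
$$u_i=E(X_i|_{\boldsymbol\nu=0}+y)+O(\nu_1),\qquad(u_k)_{k\ne i}=\zeta+(3\beta p_{\sigma_k}z_k^2+\beta z_k^3)_{k\ne i}+O(\nu_1).$$
Let $J_0(y)=\frac12\|E(X_i|_{\boldsymbol\nu=0}+y)\|_{L^2}^2$. Then

$$I=J_0(y)+\tfrac12\langle\zeta,\zeta\rangle+Q(\zeta;\boldsymbol\nu),\qquad|Q|\le C_1\|\zeta\|^3+C_2\nu_1.\tag{10}$$

Here $Q$ is holomorphic, $C_1$ depends only on the single oscillator, and $C_2$ may depend on $M_0$.

Choose $r_0\le1/3$ with $27C_1r_0\le1/4$, and require $C_2\nu_1\le r_0^2/4$. Then $|Q|\le r_0^2/2$ for $\|\zeta\|\le3r_0$. Cauchy's estimates give
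$$\|\nabla Q\|\le r_0/2,\qquad\|\nabla^2Q\|\le1/2\qquad\text{for }\|\zeta\|\le r_0.$$

Thus $-\nabla Q$ is a contraction of this ball. Its fixed point $\zeta^*(y;\boldsymbol\nu)$ is holomorphic in $\boldsymbol\nu$ and is the only critical point of (10) in the ball. Denote the critical value by $J(y;\boldsymbol\nu)$; it is uniformly bounded. For real couplings, strict convexity makes $\zeta^*$ the unique minimizer in the real ball. Lemma 4 now gives

$$U_i=\inf_{\|y\|_{H^2}\le M_0}J(y;\nu).\tag{11}$$

The set over which this infimum is taken does not depend on the graph.

*Proof of Theorem 1(c).* Suppose the couplings vanish on all edges leaving a set of sites that contains $i$. Outside this set, $X=A_\sigma$ is unforced, and the action splits into two independent parts. By uniqueness, $\zeta^*$ vanishes outside the set, and $J$ depends only on the set.

Let $\mathcal N_n(i)$ be the ball of radius $n$ about $i$. Give each edge inside it its own variable, and give all other edges one common variable. Consider a monomial of degree less than $n$ in the Taylor series of $J$. Its coefficient can be computed with all variables absent from it set to zero.

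The remaining edges inside the ball form a component at $i$ with fewer than $n$ edges. This component cannot reach the boundary of the ball, so it is decoupled from the rest. The coefficient therefore vanishes unless the monomial involves only edges of this component. In that case it depends only on $y$ and on the component as a rooted labelled graph.

Now set all variables equal to $\nu$. For triples that agree to order $n$, the difference $J(y;\nu)-J'(y;\nu)$ vanishes to order $n$ at zero. It is uniformly bounded for $|\nu|<\nu_1$, so the Schwarz lemma bounds it by $C(|\nu|/\nu_1)^n$. Taking infima in (11) proves (c). ∎

*Proof of Theorem 1(a).* By Lemma 4, a shifted minimizing sequence is bounded in $H^2(\ell^2)$. Along a subsequence it converges weakly, and each component converges locally uniformly. The controls converge weakly, so the limit is a minimizer.

After a shift, every minimizer has $\mathcal Lz=\zeta^*(y;\nu)$. Keep its $y$ fixed. The functions $u_k$ and $x_k-A_{\sigma,k}$ are holomorphic in the couplings and uniformly bounded in $L^2$ and $L^\infty$, respectively. They vanish whenever $k$ is decoupled from $i$. The preceding argument shows that they vanish to order $\operatorname{dist}(i,k)$, and the Schwarz lemma applies again. ∎

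*Proof of Theorem 1(b).* Consider a path of action at most $M$ that tends to $A_\sigma$ in the past but not in the future. By Lemmas 1 and 2(a), some site $i$ has $d_{\sigma_i}\ge\rho$ for all large $t$. Lemma 4 gives $I\ge U_i$, with equality only for an admissible minimizer. This applies to any path whose control is switched off on $\partial B_\sigma$, so $U(\sigma)\ge\min_iU_i$.

Conversely, cutting off the tails of an admissible path gives paths from $A_\sigma$ to $A_{\sigma^i}$ with nearly the same action. They cross $\partial B_\sigma$, so $U(\sigma)\le U_i$. The description of the MPEPs follows from the equality case above. ∎

*Proof of Theorem 1(d).* Put $x_y=X_i|_{\nu=0}+y$, $u_y=E(x_y)$, and $X^1=\partial_\nu X_i|_{\nu=0}$. Since $\zeta^*$ is a critical point and vanishes at $\nu=0$, Cauchy's estimate gives, uniformly,

$$J(y;\nu)=J_0(y)+\nu\langle u_y,g_y\rangle+O(\nu^2),$$
$$g_y=(\partial_t^2+\delta\partial_t+\alpha+3\beta x_y^2)X^1+\sum_{j\sim i}(x_y-p_{\sigma_j}).$$

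The function $g_y$ is the $\nu$-derivative of the control at $i$, so it is bounded in $L^2$. It depends on the array only through the labels of $i$ and its neighbors. There are thus finitely many cases.

Let $\nu\to0$, and let $y$ attain (11). Then $J_0(y)\to U^0_{\sigma_i}$. Along a subsequence, $y$ converges weakly to some $y^*$, and $u_y,g_y$ converge weakly to $u_{y^*},g_{y^*}$. By lower semicontinuity, $x^*=x_{y^*}$ is a single-oscillator minimizer and $\|u_y\|\to\|u_{y^*}\|$. Hence $u_y$ converges strongly, and $\langle u_y,g_y\rangle$ converges. This proves the lower bound in (d), with coefficient $\langle u_{y^*},g_{y^*}\rangle$. The same compactness shows that the minimum over $x^*$ is attained. Inserting a suitably shifted optimal $x^*$ into (11) gives the upper bound.

Finally, $u^*=E(x^*)$ solves the Euler–Lagrange equation
$$\ddot u^*-\delta\dot u^*+(\alpha+3\beta x^{*2})u^*=0.$$
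At both ends this equation is asymptotic to a hyperbolic periodic equation. Its square-integrable solution $u^*$ therefore decays exponentially, together with its derivative [17]. Integration by parts removes the term containing $X^1$. ∎

### 5.5 The escape time

Fix $\nu$. An *$n$-local path around $i$* is a continuous family $(q_k)_{k\in G}$, bounded by $R$, that satisfies (8) for $k\in\mathcal N_n(i)$ with $w=-\nu(Dx)_k$ and $|\tilde w|\le1/n$. Its cost is the sum of the costs in this ball. The motion outside the ball is arbitrary.

**Lemma 6.** *Let $\eta>0$. For all large $n$, the following hold for every $(G,\sigma,i)$.*

*(a) Consider an $n$-local path on $[t_0-2n,t_0+n]$. Suppose that each $k\in\mathcal N_n(i)$ has $d_{\sigma_k}\le\rho$ at some time in $[t_0-2n,t_0-n]$. Suppose that site $i$ has $d_{\sigma_i}(t_0)=\rho$ and $d_{\sigma_i}\ge\rho$ on $[t_0,t_0+n]$. Then the cost exceeds $U_i-\eta$.*

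*(b) There is a control on $\mathcal N_n(i)\times[0,2nT]$, of cost at most $U_i+\eta$, with the following property. Every $n$-local path with this control and with $d_{\sigma_k}(0)\le\rho$ throughout the ball brings site $i$ within $\rho$ of the opposite sink.*

*Proof.* Suppose there are counterexamples with $n\to\infty$. There are finitely many rooted labelled balls of each radius. Along a subsequence, every fixed ball therefore stabilizes, defining a possibly infinite limit $(G,\sigma,i)$. By Theorem 1(c), the site barriers converge to its barrier $U_i$. Local paths of bounded cost have componentwise locally uniform subsequential limits. On expanding time intervals, these limits are paths on $G$, with action at most the lower limit of the costs.

(a). Shift $t_0$ into $[0,T)$. By Lemma 2(c),(d), site $i$ spends at least $U^0_{\sigma_i}-\theta/2$ during $[t_0,t_0+\ell]$. By (9), the remaining cost is at most $\theta$. Lemma 2(a) keeps all sites of the ball in their tubes on $[t_0-n,t_0]$. The limit path satisfies the hypotheses of Lemma 4 and has action at most $U_i-\eta$, a contradiction.

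(b). On the limit graph, take the control of Lemma 5 with tolerance $\eta/2$, shifted to have support in positive times. Delay it by $nT$ and restrict it to growing balls on which the graphs agree. For large $n$, it meets the cost bound on the $n$th graph.

By assumption, it fails for some $n$-local path. During $[0,nT]$, that path stays in the tubes by Lemma 2(a). Shift time by $nT$ and pass to the limit. By Lemma 1, the limit equals $A_\sigma$ for $t\le0$, so it is the controlled solution of Lemma 5. That solution reaches the strict inequality $d_b<\rho$, a contradiction. ∎

*Proof of Theorem 2.* Fix a small $\eta<\min(c/2,1/4)$. Take $n$ as in Lemma 6, with $1/n\le\kappa$ and $2nT\ge\ell$. By (9), $U_i\le M-1/2$, so (6) gives

$$\mathbb P(\hat\tau\le t)\le(\Psi(0)+t)\Lambda e^{-1/(2\varepsilon)}.\tag{12}$$

On $A_\sigma$ we have $\Psi\le1$.

**Lower bound.** Put $t_-=e^{-3\eta/\varepsilon}/\Lambda$, and suppose that $\tau\le t_-<\hat\tau$. Extend the trajectory by $A_\sigma$ for $t<0$, and switch off the noise at time $\tau$. The resulting trajectory is bounded by $R$ and does not tend to $A_\sigma$. By Lemmas 1 and 2(a), some site stays farther than $\rho$ from its sink after $\tau$.

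Let $t_0\in(0,\tau]$ be the first time such that some site $i$ has $d_{\sigma_i}\ge\rho$ throughout $[t_0,t_0+n]$. By minimality, $d_{\sigma_i}(t_0)=\rho$, and every site comes within $\rho$ of its sink during $[t_0-2n,t_0-n]$.

Put $m=\lfloor t_0\rfloor$, and consider the increments of $\sqrt\varepsilon W$ on
$$\mathcal N_n(i)\times[\max(0,m-2n),\,m+n+1].$$
They cannot be within $1/n$ of the integral of a control of cost at most $U_i-\eta$. Otherwise, stopping that control and the error at time $\tau$ would exhibit our trajectory as an $n$-local path contradicting Lemma 6(a).

For each fixed pair $(i,m)$, (2) bounds the probability of this noise event by $e^{-(U_i-2\eta)/\varepsilon}$. The bound is uniform, because only finitely many dimensions and interval lengths occur. Summing over $i$ and $m$ gives

$$\mathbb P(\tau\le t_-)\le\mathbb P(\hat\tau\le t_-)+(t_-+1)\Lambda e^{2\eta/\varepsilon}\to0.\tag{13}$$

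In particular, $\mathbb E\tau\ge t_-/2$ for small $\varepsilon$.

**Upper bound.** Let $\tau'$ be the first time at which some site is within $\rho$ of the sink opposite to its label. If $\tau'<\hat\tau$, Lemma 2(a) shows that the state at $\tau'$ is outside $B_\sigma$, so $\tau\le\tau'$.

The sites can be split into a number of classes, bounded in terms of $n$ and $\Delta$, such that the balls $\mathcal N_n(i)$ within a class are disjoint. Let $\mathcal J$ be the class with the largest share of $\Lambda$. Put
$$\pi_i=\tfrac12e^{-(U_i+\eta)/\varepsilon},\qquad t_1=\ell+2nT,\qquad\mathcal O=\{\min(\tau',\hat\tau)\le t_1\}.$$
We claim that, from every initial state,

$$\mathbb P(\mathcal O)\ge c_n\Lambda e^{-\eta/\varepsilon},\tag{14}$$

where $c_n>0$ does not depend on the array or on small $\varepsilon$.

Call a ball *ready* at time $mT\in[0,\ell]$ if one of the following holds:

- all its sites are within $\rho$ of their own sinks;
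- some site is within $\rho$ of the saddle;
- some site is within $\rho$ of its opposite sink.

In these cases choose, respectively, the control of Lemma 6(b), the control of Lemma 2(e) toward the opposite sink, or zero. Each costs at most $U_i+\eta$, since $\theta\le U_i$. If the noise in the ball follows the chosen control within $1/n$ for time $2nT$, then $\mathcal O$ occurs.

Conditionally on the past at time $mT$, these events are independent for $i\in\mathcal J$. By (3), their probabilities are at least $\pi_i$. Since $\sum_i\pi_i\le1$,

$$\mathbb P(\mathcal O)\ge\tfrac12\sum_{i\in\mathcal J}\pi_i\,\mathbb P\big(\mathcal N_n(i)\text{ is ready at }mT\big).$$

With probability at least $1/2$, the noise in a given ball stays within $\kappa$ of zero on $[0,\ell]$. On that event, Lemma 2(c) shows that either $\hat\tau\le\ell$ or the ball is ready at some time $mT$. If $\mathbb P(\mathcal O)<1/4$, the readiness probabilities of each ball therefore sum over $m$ to at least $1/4$. Averaging the last display over $m$ proves (14). If $\mathbb P(\mathcal O)\ge1/4$, then (14) is immediate.

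Let $t_+$ be the least multiple of $t_1$ exceeding $e^{2\eta/\varepsilon}/\Lambda$. The Markov property, (14), and (12) give

$$\sup_{\Psi(0)\le6}\mathbb P(\tau>t_+)\le\exp\big(-c_ne^{\eta/\varepsilon}/t_1\big)+(6+t_+)\Lambda e^{-1/(2\varepsilon)}\to0.\tag{15}$$

To bound the mean, take $\varepsilon$ so small that this supremum is at most $1/2$ and $e^{-t_+}\le1/4$. By (6), from every initial state,

$$\mathbb E\big[(\Psi(t_+)+8)\mathbf 1_{\tau>t_+}\big]\le\tfrac14\Psi(0)+1+8\,\mathbb P(\tau>t_+)\le\tfrac34(\Psi(0)+8).$$

The last inequality uses (15) if $\Psi(0)\le6$, and only $\mathbb P\le1$ otherwise. Iterating from $A_\sigma$ gives $\mathbb P(\tau>mt_+)\le\frac98(3/4)^m$, so $\mathbb E\tau\le5t_+$. Since $\eta$ is arbitrarily small, this bound, (13), and (15) prove the theorem. ∎

## 6. Forced Duffing Oscillator

Hypothesis B holds in the classical hysteresis regime near primary resonance. Rescale time so that the forcing frequency is one, and put
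$$\alpha=1-\mu\Omega,\qquad\delta=\mu\delta_0,\qquad f=\mu^{3/2}F_0\cos t,\qquad\varphi(r)=r\big(\delta_0^2+(\tfrac34\beta r-\Omega)^2\big).$$

**Proposition 7.** *Let $\Omega>\sqrt3\,\delta_0>0$, and let $F_0^2$ lie strictly between the two local extreme values of $\varphi$. Then Hypothesis B holds for all sufficiently small $\mu>0$.*

*Proof.* Put $Z=\mu^{-1/2}(x-i\dot x)e^{-it}$. Identity (4) gives $\dot h\le-c\delta h+\sqrt{2h}\,|f|$, with $c>0$ independent of small $\mu$. Hence $\limsup h\le C\mu$. Every orbit thus eventually stays in a fixed disc in the $Z$-plane, and every orbit bounded for all time lies in that disc.

Averaging [18] shows that the period map is $P_\mu=\mathrm{id}+2\pi\mu g+O(\mu^2)$ in $C^1$ on compact sets, where
$$g(Z)=\tfrac12\big(-\delta_0Z+i(\tfrac34\beta|Z|^2-\Omega)Z-iF_0\big).$$
The zeros of $g$ correspond to the three simple roots of $\varphi(|Z|^2)=F_0^2$. At each zero, the Jacobian has trace $-\delta_0$ and determinant $\varphi'(|Z|^2)/4$. There are therefore two sinks and one saddle.

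Forward orbits of $g$ are bounded, and its divergence is $-\delta_0$. This excludes periodic orbits and homoclinic loops. By the Poincaré–Bendixson theorem, every orbit converges to a zero.

The implicit function theorem, applied to $(P_\mu-\mathrm{id})/\mu$, gives three hyperbolic fixed points of the same types. The iterate $\tilde P_\mu=P_\mu^{\lfloor1/(2\pi\mu)\rfloor}$ tends in $C^1$ on compact sets to the time-one map of $g$. By the stable manifold theorem, there are small discs around the zeros, independent of $\mu$, with two properties. A forward $\tilde P_\mu$-orbit staying in one disc converges to its fixed point. An orbit staying there for all time is that fixed point.

Orbits of $\tilde P_\mu$ follow the time-one map with errors tending to zero. The compactness arguments for Lemma 2(a)–(c) therefore apply to them. For small $\mu$, every orbit eventually stays in one of the three discs. An orbit that passes sufficiently near the saddle and then leaves its disc is captured by a sink. Thus every orbit converges and none is homoclinic. The same then holds for $P_\mu$. ∎

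## 7. Two Coupled Oscillators

By Theorem 1(a),(b), every MPEP from $\mathsf{HL}$ ends on the saddle cycle $\mathsf{SL}$ or $\mathsf{HS}$. The other oscillator stays within $O(\nu)$ of its orbit. By Lemma 2(d), any passage from $\mathsf{HL}$ to $\mathsf{LH}$ costs at least $U^0_{\mathsf H}+U^0_{\mathsf L}-\theta$, which exceeds the escape barrier.

For $b\in\{\mathsf L,\mathsf H\}$, define
$$\Gamma_b=\min_{x^*}\int E(x^*)(x^*-p_b)\,dt,$$
where $x^*$ ranges over the minimizers for $U^0_{\mathsf H}$. As $\nu\downarrow0$, the barrier of a high-amplitude oscillator whose partner is in state $b$ is

$$U^0_{\mathsf H}+\nu\Gamma_b+o(\nu).\tag{16}$$

Enlarging the path space does not by itself force this correction to be negative, because the coupling also changes the action. Table 1 of [1] reports a decrease for $\mathsf{HL}$ and an increase for $\mathsf{HH}$.

## 8. Circular Oscillator Arrays

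Let $U^{(N)}$ be the barrier of the high-amplitude site in the localized mode on a ring of $N$ oscillators. The value $N=\infty$ refers to the chain $\mathbb Z$.

**Corollary 8.** *Under the assumptions of Theorem 1, for $3\le N\le N'\le\infty$ with $N$ finite,*
$$|U^{(N)}-U^{(N')}|\le C(|\nu|/\nu_1)^N.$$
*Moreover, $U^{(N)}=U^0_{\mathsf H}+2\nu\Gamma_{\mathsf L}+o(\nu)$ as $\nu\downarrow0$, uniformly in $N$. If $U^0_{\mathsf H}<U^0_{\mathsf L}$ and $|\nu|$ is small enough, independently of $N$, then $U^{(N)}$ is the quasipotential barrier of the localized mode.*

*Proof.* In each of these graphs, the clusters with $m<N$ edges are the $m+1$ arcs of that length containing the root. Their labels agree, so Theorem 1(c) applies with $n=N$. The other statements follow from Theorem 1(d),(b). ∎

Three oscillators thus give the barrier of every larger ring up to $O(\nu^3)$, and five give it up to $O(\nu^5)$. To first order, the shift in a ring is twice the shift (16) in the pair $\mathsf{HL}$. For comparison, [1] reports $0.129$, $0.125$, $0.122$, and $0.122$ for $N=1,2,3,5$.

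The lifetime, unlike the barrier, eventually depends on $N$. Let $U^{\rm bg}$ be the site barrier in the infinite chain with all labels $\mathsf L$.

**Corollary 9.** *Suppose $U^0_{\mathsf H}<U^0_{\mathsf L}$, and fix a sufficiently small $\nu$. Let $N\to\infty$ and $\varepsilon\to0$ with $\varepsilon\log N\to s\in[0,U^{\rm bg})$. The exit time from the localized mode satisfies*
$$\varepsilon\log\mathbb E\tau\to\min\big(U^{(\infty)},\,U^{\rm bg}-s\big).$$

*Proof.* A site at distance $d$ from the high-amplitude site agrees with the all-$\mathsf L$ chain to order $d$. Its barrier is therefore within $C2^{-d}$ of $U^{\rm bg}$. For fixed $r$, the sites within distance $r$ contribute between $e^{-U^{(N)}/\varepsilon}$ and $(2r+1)e^{-U^{(N)}/\varepsilon}$ to $\Lambda$. The others contribute $(N-2r-1)e^{-(U^{\rm bg}+O(2^{-r}))/\varepsilon}$. Apply Theorem 2 and let $r\to\infty$. ∎

A small ring therefore predicts the lifetime exponent up to sizes of exponential order $e^{(U^{\rm bg}-U^{(\infty)})/\varepsilon}$. For larger rings, the exponent is set by the many sites at which a second large vibration can appear.

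## 9. Discussion

The contribution of this work is two-fold.

1. At weak coupling, the single-site mechanism and the insensitivity to ring size observed in [1] hold for arrays of every size. The ring-size error is exponentially small in $N$.
2. The site barriers determine the exit time from the full basin, uniformly in the array. This covers the degenerate noise, periodic forcing, and invariant basin boundary of (1).

The results have limitations. The threshold $\nu_1$ comes from compactness and is not explicit. I have not verified Hypothesis B at the particular parameters of [1], nor that their coupling $\nu=0.01$ lies below the threshold. The sign of $\Gamma_{\mathsf L}$ is not determined, so the ordering of barriers seen in [1] follows only if $\Gamma_{\mathsf L}<0$. The exponent $N$ in Corollary 8 is the first order at which the clusters differ, but I do not prove that the coefficient at this order is nonzero. Theorem 2 gives the exponential order of the exit time and no prefactor.

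## Data Availability Statement

No data were generated. The numerical values quoted are from [1].

## Appendix A: Notes on Constants and Nomenclature

The constants are chosen in the following order. None depends on the array.

| Step | Constants | Role |
|---|---|---|
| 1 | $M,\lambda,\gamma,C_0,R$ | Action ceiling and energy bounds |
| 2 | $K_0,\rho_0,C_*,C_1,r_0$ | Linearization, tube radius, convexity radius |
| 3 | $\theta$ | Action available outside the escape crossing |
| 4 | $\rho$, then $\ell$, then $\kappa$ | Radius, waiting time, and force tolerance in Lemma 2 |
| 5 | $M_0,C_2$ | Bounds for the escaping oscillator |
| 6 | $\nu_1$ | Coupling threshold |
| 7 | $n$, then $\varepsilon$ | Chosen for given $\nu,c,\eta$ in Theorem 2 |

## References

1. L. Cilenti, M. K. Cameron, and B. Balachandran, "Most probable escape paths in periodically driven nonlinear oscillators," arXiv:2203.14329, 2022.
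2. M. I. Dykman and M. A. Krivoglaz, "Theory of fluctuational transitions between stable states of a nonlinear oscillator," *Sov. Phys. JETP* 50, 30–37, 1979.
3. B. Balachandran, T. Breunung, G. D. Acar, A. Alofi, and J. A. Yorke, "Dynamics of circular oscillator arrays subjected to noise," *Nonlinear Dynamics*, 2022.
4. H. Ishii and H. Kori, "Degree heterogeneity shapes escape mechanisms in networks of diffusively coupled bistable elements," arXiv:2602.24039, 2026.
5. S. Beri, R. Mannella, D. G. Luchinsky, A. N. Silchenko, and P. V. E. McClintock, "Solution of the boundary value problem for optimal escape in continuous stochastic systems and maps," *Phys. Rev. E* 72, 036131, 2005.
6. P. Ashwin, J. Creaser, and K. Tsaneva-Atanasova, "Quasipotentials for coupled escape problems and the gate-height bifurcation," arXiv:2209.11521, 2022.
7. V. N. Smelyanskiy, M. I. Dykman, H. Rabitz, and B. E. Vugmeister, "Fluctuations, escape, and nucleation in driven systems: logarithmic susceptibility," *Phys. Rev. Lett.* 79, 3113, 1997.
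8. M. I. Dykman, C. Bruder, N. Lörch, and Y. Zhang, "Interaction-induced time-symmetry breaking in driven quantum oscillators," arXiv:1805.12545, 2018.
9. C. Han, M. Wang, B. Zhang, M. I. Dykman, and H. B. Chan, "Controlled asymmetric Ising model implemented with parametric micromechanical oscillators," arXiv:2309.04281, 2023.
10. Y. Chao and M. Tao, "Parametric resonance for enhancing the rate of metastable transition," *SIAM J. Appl. Math.* 82, 2022.
11. H. Zou, H. Gao, P. Wei, and Y. Chao, "Metastable transitions in dynamical systems with both time-varying perturbations and degenerate noise," arXiv:2606.29650, 2026.
12. N. Berglund, B. Fernandez, and B. Gentz, "Metastability in interacting nonlinear stochastic differential equations I: From weak coupling to synchronisation," *Nonlinearity* 20, 2007; arXiv:math/0611647.
13. F. Barret, A. Bovier, and S. Méléard, "Uniform estimates for metastable transition times in a coupled bistable system," *Electron. J. Probab.* 15, 2010; arXiv:0907.0537.
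14. R. S. MacKay and J.-A. Sepulchre, "Multistability in networks of weakly coupled bistable units," *Physica D* 82, 243–254, 1995.
15. C. Baesens and R. S. MacKay, "Exponential localization of linear response in networks with exponentially decaying coupling," *Nonlinearity* 10, 931–940, 1997.
16. M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 2nd ed., Springer, 1998.
17. W. A. Coppel, *Dichotomies in Stability Theory*, Lecture Notes in Mathematics 629, Springer, 1978.
18. J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed., Springer, 2007.
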